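\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{The minimal degree of the identities of matrices\\ with symplectic involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $d(m)$ be the least degree of a polynomial identity with involution of the algebra of $2m\times 2m$ matrices with the symplectic involution, over a field of characteristic zero. Results of Giambruno and Hill give $2m+1\leq d(m)\leq 4m-3$ for $m\geq 2$. We prove that $d(m)\geq 4m-130\sqrt{m}$, which determines $d(m)$ asymptotically: $d(m)\sim 4m$. Thus the symplectic involution lowers the degree in the Amitsur--Levitzki theorem by at most $O(\sqrt{m})$.

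An identity is regarded as a function on perfect matchings supported on Hamiltonian cycles, and we bound the first rows of the Young diagrams occurring in such a function. When the first row is much longer than the second, the question stabilizes and reduces to a computation with partial matchings. When the two rows are close, we use the substitution of the unit matrix for a variable.
\end{abstract}

\section{Introduction}

The standard polynomial
\begin{equation*}
St_{d}(x_{1},\dots ,x_{d})=\sum_{\sigma \in \fS_{d}}\mathrm{sgn}(\sigma )\,x_{\sigma (1)}\cdots x_{\sigma (d)}
\end{equation*}
vanishes on the matrix algebra $M_{n}(F)$ for $d=2n$, and no nonzero polynomial of smaller degree does. This is the theorem of Amitsur and Levitzki \cite{AL}. When $M_{n}(F)$ carries an involution $\ast$, one also considers $\ast$\emph{-identities}, that is, nonzero polynomials in noncommuting variables $x_{1},x_{1}^{\ast},x_{2},x_{2}^{\ast},\dots$ which vanish on $M_{n}(F)$. The staircase of matrix units which gives the lower bound $2n$ no longer isolates a single monomial, and the minimal degree does drop. For the transposition, Kostant \cite{Ko} showed that $St_{2n-2}$ vanishes on skew-symmetric matrices of even size, whereas symmetric matrices have no identity of degree less than $2n$ (see \cite{MR}). Finding the minimal degree of a $\ast$-identity is a long-standing problem, discussed for instance in \cite{Va} and \cite{Hi}.

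This paper deals with the symplectic involution. Let $F$ be a field of characteristic zero, and let $d(m)$ be the least degree of a $\ast$-identity of $M_{2m}(F)$ for this involution. Rowen \cite{Ro} proved that $St_{4m-2}$ vanishes on the symmetric elements; Dolce \cite{Do} has given another proof and described all the alternating covariants. D'Amour and Racine \cite{DR} determined the identities of low degree for $m\leq 2$, and Hill \cite{Hi,Hi2} constructed an identity of degree $4m-3$ for every $m\geq 2$. In the other direction, the best general bound we know of is due to Giambruno \cite{Gi}: for $n>2$, a $\ast$-identity of $M_{n}(F)$ has degree at least $n+1$. So the known estimates
\begin{equation*}
2m+1\leq d(m)\leq 4m-3\qquad (m\geq 2)
\end{equation*}
differ by a factor of two. We show that the upper one has the right leading term. More precisely (Theorem \ref{th_main}),
\begin{equation}
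d(m)\geq 4m-130\sqrt{m}.  \label{main}
\end{equation}
The polynomial is arbitrary here: it may involve symmetric and skew variables in any proportion, and no alternation is assumed. We do not obtain the exact value of $d(m)$, and the constant in (\ref{main}) has not been optimized.

\bigskip

Let us outline the proof. As in the work of Procesi \cite{Pr} and Giambruno \cite{Gi}, we start from the second fundamental theorem of invariant theory. It turns an identity of degree $D-1$ into a function $f$ on the perfect matchings of $2D$ points. This function is supported on the matchings forming a single cycle with a fixed one, and it involves only Specht modules $S^{2\lambda}$ with $\lambda_{1}>m$. We have to show that such a function always involves some $\lambda$ with $\lambda_{1}\leq D/4+O(\sqrt{D})$.

We restrict $f$ to a path of about $\sqrt{D}$ edges and look at the smallest diagram $\nu$ in the result. If $\nu_{1}-\nu_{2}$ exceeds the length of the path, we are in a stable range, where the boxes added to the first row correspond to the arcs of a partial matching. The support condition on $f$ then eliminates all but a bounded number of the arcs of length one, two and three (Theorem \ref{th_reduction}). This is where the constant $4$ comes from. If $\nu_{1}-\nu_{2}$ is small, we prove that the unit matrix can be substituted for a variable without changing the first row (Theorem \ref{th_close}), which makes up for the loss.

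\bigskip

Section $2$ collects the facts we need on perfect matchings and translates the problem. In Section $3$ we study partial matchings modulo the relations imposed by closed loops, and Section $4$ applies this in the stable range. Section $5$ treats diagrams whose first two rows are close. The two cases are combined in Section $6$.

\section{Background}

\subsection{Functions on perfect matchings}

For a partition $\lambda$, we write $\lambda^{\prime}$ for its conjugate and $2\lambda=(2\lambda_{1},2\lambda_{2},\dots)$. Adding or removing a box in row $i$ is written $\lambda\pm\eps_{i}$. We denote by $S^{\lambda}$ the complex Specht module, by $S^{\lambda/\mu}$ the skew Specht module, and by $\fS(P)$ the symmetric group of a finite set $P$. We use freely the branching rule, Young's orthogonal form and the eigenvalues of the Jucys--Murphy elements \cite{OV}.

Let $P$ be a set of $2D$ points, and let $\cF(P)$ be the space of complex functions on the perfect matchings of $P$, with the bilinear form $\langle f,g\rangle=\sum_{M}f(M)g(M)$. As an $\fS(P)$-module,
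\begin{equation*}
\cF(P)=\bigoplus_{|\lambda|=D}S^{2\lambda},
\end{equation*}
and the summands are pairwise orthogonal (\cite{Mac}, VII.2). Write $f_{\lambda}$ for the component of $f$ in $S^{2\lambda}$. We say that $\lambda$ is a \emph{type} of $f$ when $f_{\lambda}\neq 0$. The constant function $1_{P}$ has type $(D)$.

Suppose $P=Q\sqcup U$ with $|U|$ even. The product of $g\in\cF(Q)$ and $g^{\prime}\in\cF(U)$ is the function $g\cdot g^{\prime}$ equal to $g(M)g^{\prime}(N)$ on $M\cup N$ and to $0$ on the matchings with an edge between $Q$ and $U$. The adjoint of this product is the restriction map
\begin{equation*}
\mathrm{res}_{U}:\cF(P)\rightarrow\cF(Q)\otimes\cF(U).
\end{equation*}
For a perfect matching $N$ of $U$, we also define $r_{N}f\in\cF(Q)$ by $r_{N}f(M)=f(M\cup N)$.

\begin{proposition}
\label{prop_pieri}Consider the component $S^{2\lambda}\rightarrow S^{2\mu}\otimes S^{2\tau}$ of $\mathrm{res}_{U}$.

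\begin{enumerate}
\item If it is nonzero, then $\mu\subset\lambda$ and $\lambda_{1}\leq\mu_{1}+\tau_{1}$.

\item It is nonzero when $\tau$ is a row and $\lambda/\mu$ is a horizontal strip, and when $\tau$ is a column and $\lambda/\mu$ is a vertical strip.
\end{enumerate}
\end{proposition}

Assertion $1$ follows from the Littlewood--Richardson rule. For assertion $2$, the product of zonal spherical functions corresponds to the product of zonal polynomials (\cite{Mac}, VII.2). So the component is nonzero whenever $Z_{\lambda}$ occurs in $Z_{\mu}Z_{\tau}$, and one applies the Pieri rules (\cite{Mac}, VI (6.24) and VI.10).

\subsection{Identities and Hamiltonian functions}

From now on $P$ comes with a fixed partition into $D$ pairs, which we call \emph{letters}. A \emph{loop} is a perfect matching of a nonempty union of letters which, together with these letters, forms a single cycle. A function $f\in\cF(P)$ is \emph{Hamiltonian} if it is nonzero and every matching in its support is a loop on the whole of $P$. For such a function we set
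\begin{equation*}
\kappa(f)=\min\{\lambda_{1}\mid\lambda\text{ is a type of }f\}\qquad\text{and}\qquad\Delta(f)=4\kappa(f)-D.
\end{equation*}
Let $(k,l)$ be the lexicographically smallest of the pairs $(\lambda_{1},\lambda_{2})$, where $\lambda$ runs over the types of $f$. We call it the \emph{lowest pair} of $f$, and we call $k-l$ the \emph{gap} of $f$. Of course $k=\kappa(f)$.

\begin{proposition}
\label{prop_dict}If $M_{2m}(F)$ with the symplectic involution has a $\ast$-identity of degree $d$, there is a Hamiltonian function $f$ on $D\leq d+1$ letters with $\kappa(f)\geq m+1$.
\end{proposition}

\begin{proof}
By linearization there is a multilinear $\ast$-identity $\Phi(x_{1},\dots,x_{D-1})$ with $D-1\leq d$. The multilinear identities are the solutions of a linear system over $\mathbb{Q}$, so we may assume that $\Phi$ has rational coefficients and that $F=\CC$.

Let $\omega$ be the symplectic form on $V=\CC^{2m}$. Take letters $\{p_{i},q_{i}\}$ for $0\leq i<D$ and vectors $v_{p}\in V$ for $p\in P$. Let $x_{i}$ be the operator $v\mapsto\omega(v_{q_{i}},v)v_{p_{i}}$; then $x_{i}^{\ast}$ is the operator $v\mapsto-\omega(v_{p_{i}},v)v_{q_{i}}$. Order $P$ totally, and let $\omega_{M}$ be the term indexed by $M$ in the Pfaffian of the matrix $(\omega(v_{p},v_{q}))$. For each multilinear monomial $w$ in $x_{1},\dots,x_{D-1}$ and their adjoints, we have $\mathrm{tr}(x_{0}w)=\pm\omega_{M}$. Here $M$ is the loop on $P$ which meets the letters in the order, and with the orientations, prescribed by $x_{0}w$. Distinct monomials give distinct loops. Thus $\mathrm{tr}(x_{0}\Phi)=\sum_{M}f(M)\omega_{M}$ for a Hamiltonian function $f$, and this sum vanishes identically.

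By the second fundamental theorem for the symplectic group (see \cite{DP}), the linear relations between the $\omega_{M}$ are spanned by the multiples of Pfaffians of size $2m+2$. Hence $f$ is a sum of functions $g\cdot 1_{U}$ with $|U|=2m+2$. By Proposition \ref{prop_pieri}, with the roles of the two factors exchanged, their types contain the row $(m+1)$.
\end{proof}

\section{Partial matchings modulo loops}

\subsection{Arcs and weights}

Let $W$ be a set of even cardinality consisting of some letters and of at most two further points. A \emph{partial matching} $M$ of $W$ is a set of disjoint pairs of points of $W$. Its \emph{weight} $\wt(M)$ is half the number of points it leaves unmatched. The graph formed by $M$ and the letters has three kinds of components:

\begin{itemize}
\item loops;

\item \emph{arcs}, that is, paths made of whole letters and having both ends unmatched;

\item paths containing one or both of the further points.
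\end{itemize}

\noindent The \emph{length} of an arc is its number of letters. Each arc contributes $1$ to the weight, and the paths of the third kind contribute at most $1$ in total.

Let $\cM(W)$ be the real vector space with basis the partial matchings of $W$. For disjoint sets, the union of partial matchings defines a product $\cM(W)\otimes\cM(W^{\prime})\rightarrow\cM(W\sqcup W^{\prime})$, under which weights add. For a loop $\Lambda$ on a union of letters $U$, set
\begin{equation*}
[\Lambda]=\sum_{\Lambda^{\prime}\subset\Lambda}\Lambda^{\prime}\in\cM(U).
\end{equation*}
Let $\cI(W)$ be the span of the products $[\Lambda]M$, where $\Lambda$ is a loop on some $U\subset W$ and $M$ is a partial matching of $W\setminus U$. We write $\equiv$ for congruence modulo $\cI(W)$. Congruences on disjoint sets can be multiplied. In this section, the symbol $R_{i}$ stands for an unspecified linear combination of partial matchings of weight at most $i$.

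\subsection{Arcs of length one and two}

\begin{lemma}
\label{lem_12}

\begin{enumerate}
\item An arc of length one is congruent to $R_{0}$.

\item A product of two arcs of length two is congruent to $R_{1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$1$: If $\Lambda$ is the loop on one letter, then $[\Lambda]$ is the sum of $\Lambda$ and of the arc on this letter.

$2$: Denote by $p^{\prime}$ the other point of the letter containing $p$. For points $p,q$ in distinct letters, let $a_{pq}$ be the arc of length two whose edge is $pq$. The loop $\{pq,p^{\prime}q^{\prime}\}$ and assertion $1$ give
\begin{equation*}
a_{pq}+a_{p^{\prime}q^{\prime}}\equiv R_{0}.
\end{equation*}
Now take points $p,q,r,s$ in four distinct letters, and the loop $\Lambda=\{pq,q^{\prime}r^{\prime},rs,s^{\prime}p^{\prime}\}$. Apart from the two terms obtained by deleting two opposite edges, every term of $[\Lambda]$ has at most one arc of length greater than one, and so is congruent to $R_{1}$. Therefore $a_{pq}a_{rs}+a_{q^{\prime}r^{\prime}}a_{s^{\prime}p^{\prime}}\equiv R_{1}$, and the previous congruence yields
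\begin{equation*}
a_{pq}a_{rs}+a_{qr}a_{sp}\equiv R_{1}.
\end{equation*}
This holds for every ordering of $p,q,r,s$. So the sum of any two of the three products $a_{pq}a_{rs}$, $a_{pr}a_{qs}$, $a_{ps}a_{qr}$ is congruent to $R_{1}$, and then so is each of them.
\end{proof}

\subsection{Arcs of length three}

For a union $U$ of $3j$ letters, let $\cN(U)$ be the subspace of $\cM(U)$ spanned by $\cI(U)$, by the partial matchings of weight less than $j$, and by those of weight $j$ which contain an arc of length two.

\begin{lemma}
\label{lem_three}Let $\Lambda$ be a loop on $U$. The sum of the three partial matchings obtained by cutting $\Lambda$ into $j$ arcs of length three belongs to $\cN(U)$.
\end{lemma}

\begin{proof}
It suffices to show that each of the other terms of $[\Lambda]$ lies in $\cN(U)$. Apply Lemma \ref{lem_12} to such a term repeatedly, until no arc of length one and at most one arc of length two remain. The process stops since the weight decreases. Each step creates a loop or an arc of length four, which later steps do not touch. Hence none of the final partial matchings consists of $j$ arcs of length three. Each of them has at most $j$ arcs, because $j+1$ arcs would require at least $3j+2$ letters. If it has exactly $j$ arcs, one of them must then have length two.
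\end{proof}

\begin{proposition}
\label{prop_eight}If $U$ consists of $24$ letters, every product of eight arcs of length three belongs to $\cN(U)$.
\end{proposition}

\begin{proof}
Let $\phi$ be a linear form on $\cM(U)$ vanishing on $\cN(U)$. We must show that it vanishes on these products.

Call \emph{word} an ordering of the $24$ letters together with an ordering of the two points of each letter, and write it $w=(a_{i}b_{i}c_{i})_{1\leq i\leq 8}$. Each block $a_{i}b_{i}c_{i}$ defines an arc, by joining the second point of a letter to the first point of the next. Let $\phi(w)$ be the value of $\phi$ on the product of these eight arcs. We give the real functions on words their standard Euclidean structure. The function $\phi$ is invariant under permutations of the blocks, and under reversing the order of the six points of a block.

For $\sigma\in\fS_{8}$, define permutations of the set of words by
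\begin{equation*}
T_{\sigma}w=(b_{i}c_{i}a_{\sigma(i)})_{i}\qquad\text{and}\qquad P_{\sigma}w=(a_{\sigma(i)}b_{i}c_{i})_{i}.
\end{equation*}
Then $T_{\sigma}=T_{\mathrm{id}}P_{\sigma}$. Let $c=c(\sigma)$ be the number of cycles of $\sigma$. We have $T_{\sigma}=\rho_{1}\cdots\rho_{c}$, where $\rho_{t}$ rotates by one letter the concatenation of the blocks in the $t$-th cycle. The $\rho_{t}$ commute. Close this concatenation into a loop, apply Lemma \ref{lem_three}, and multiply by the remaining arcs. We get
\begin{equation}
\phi\circ\rho_{t}+\phi\circ\rho_{t}^{-1}=-\phi.  \label{rot}
\end{equation}
The reversal of all the points of the same concatenation fixes $\phi$, conjugates $\rho_{t}$ into $\rho_{t}^{-1}$, and commutes with the other rotations. So $\langle\phi,\phi\circ\rho_{1}^{\pm1}\cdots\rho_{c}^{\pm1}\rangle$ does not depend on the signs. Summing over the $2^{c}$ choices of signs and using (\ref{rot}), we find
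\begin{equation*}
\langle\phi,\psi\circ P_{\sigma}\rangle=\left(-\tfrac{1}{2}\right)^{c(\sigma)}\|\phi\|^{2},\qquad\text{where }\psi=\phi\circ T_{\mathrm{id}}.
\end{equation*}

The $P_{\sigma}$ define an orthogonal representation of $\fS_{8}$. Let $e$ be the orthogonal projection onto its isotypic component of shape $\lambda=(4,1^{4})$, and let $\chi^{\lambda}$ be the corresponding character, of degree $35$. By the content formula (\cite{Mac}, I.3, Example 4),
\begin{equation*}
\sum_{\sigma}\chi^{\lambda}(\sigma)x^{c(\sigma)}=35\prod_{i=-4}^{3}(x+i).
\end{equation*}
Taking $x=-1/2$, we obtain
\begin{equation*}
|\langle\phi,e\psi\rangle|=\frac{35^{2}}{8!}\cdot\frac{14175}{256}\,\|\phi\|^{2}\geq\frac{3}{2}\,\|\phi\|^{2}.
\end{equation*}
But $\|e\psi\|\leq\|\psi\|=\|\phi\|$. Hence $\phi(w)=0$ for every word $w$.
\end{proof}

\subsection{Reduction of the weight}

\begin{theorem}
\label{th_reduction}Suppose that $W$ consists of $L-1$ letters and two further points. Then $\cM(W)$ is spanned by $\cI(W)$ and the partial matchings of weight at most $L/4+5$.
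\end{theorem}

\begin{proof}
By Proposition \ref{prop_eight}, a product of sixteen arcs of length three is congruent to a combination of partial matchings which either have weight at most $15$, or have weight $16$ and contain two arcs of length two. By Lemma \ref{lem_12}, it is congruent to $R_{15}$.

So a partial matching is congruent to a combination of partial matchings of smaller weight as soon as it contains an arc of length one, two arcs of length two, or sixteen arcs of length three. If it contains none of these and has $a$ arcs, then $L-1\geq 4a-2-15$. Its weight is then at most $a+1\leq L/4+5$. We conclude by induction on the weight.
\end{proof}

\section{The stable range}

\subsection{Restriction to a path}

Let $f$ be a Hamiltonian function on $D$ letters, and let $1\leq L<D$. Choose a matching in the support of $f$, and let $N$ consist of $L$ of its edges which are consecutive along the cycle. The set $W$ of the points of $N$ consists of $L-1$ letters and two further points. Put $Q=P\setminus W$. We take as letters of $Q$ the letters of $P$ contained in $Q$, together with the pair formed by the two remaining points. Then
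\begin{equation*}
f^{\prime}=r_{N}f
\end{equation*}
is a Hamiltonian function on $D-L$ letters. We call it a \emph{restriction of $f$ of length $L$}. By Proposition \ref{prop_pieri},
\begin{equation}
\kappa(f^{\prime})\geq\kappa(f)-L.  \label{trivial}
\end{equation}

\subsection{Types with a long first row}

We now improve (\ref{trivial}) by a factor of four when the first row is long enough. The proof tests $f$ against products of switches, a standard way of detecting the degree of a function on matchings (see for instance \cite{FL}).

\begin{theorem}
\label{th_stable}Let $f^{\prime}$ be a restriction of $f$ of length $L$, and let $\nu$ be a type of $f^{\prime}$ with $\nu_{1}-\nu_{2}\geq L$. Then $\kappa(f)\leq\nu_{1}+L/4+5$.
\end{theorem}

\begin{proof}
Set $c=\nu_{1}-\nu_{2}$ and $\bar{\nu}=(\nu_{2},\nu_{2},\nu_{3},\dots)$. Consider the products $t\cdot 1_{Q_{0}}$, where $Q_{0}\subset Q$ has $2c$ points and $t\in S^{2\bar{\nu}}\subset\cF(Q\setminus Q_{0})$. They span a submodule of $\cF(Q)$, which contains $S^{2\nu}$ by assertion $2$ of Proposition \ref{prop_pieri}. So we can fix $Q_{0}$ and $t$ with $\langle f^{\prime},t\cdot 1_{Q_{0}}\rangle\neq 0$. Define $h\in\cF(Q_{0}\sqcup W)$ by
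\begin{equation*}
h(M)=\sum_{\sigma\in\fS(Q_{0})}\ \sum_{M_{1}}t(M_{1})\,f(M_{1}\cup\sigma M).
\end{equation*}
By Proposition \ref{prop_pieri}, every type $\tau$ of $h$ satisfies
\begin{equation}
\tau_{1}\geq\kappa(f)-\nu_{2}.  \label{typeh}
\end{equation}

Since $h$ is invariant under $\fS(Q_{0})$, the value $h(M)$ depends only on the set $M^{\prime}$ of the edges of $M$ lying inside $W$. We denote it by $H(M^{\prime})$. As $|Q_{0}|\geq|W|$, every partial matching $M^{\prime}$ of $W$ arises in this way. We have $H(N)\neq 0$ by the choice of $t$. We have $H(M^{\prime})=0$ whenever $M^{\prime}$ contains a loop, because $f$ is Hamiltonian. Define a linear form $G$ on $\cM(W)$ by
\begin{equation*}
G(M^{\prime})=\sum_{M^{\prime\prime}\subset M^{\prime}}(-1)^{|M^{\prime}|-|M^{\prime\prime}|}H(M^{\prime\prime}).
\end{equation*}
By M\"{o}bius inversion $G\neq 0$, and for a loop $\Lambda$,
\begin{equation*}
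G([\Lambda]M^{\prime})=\sum_{M^{\prime\prime}\subset M^{\prime}}(-1)^{|M^{\prime}|-|M^{\prime\prime}|}H(\Lambda\cup M^{\prime\prime})=0.
\end{equation*}
Thus $G$ vanishes on $\cI(W)$. By Theorem \ref{th_reduction}, there is a partial matching $M^{\prime}$ with $G(M^{\prime})\neq 0$ and $\wt(M^{\prime})\leq L/4+5$.

Let $i=L-\wt(M^{\prime})$ be the number of edges of $M^{\prime}$. We build a function $g\in\cF(Q_{0}\sqcup W)$ as a product, using each point of $Q_{0}$ exactly once. Write $\delta$ for indicator functions.

\begin{itemize}
\item For each edge $pq$ of $M^{\prime}$, we pick two points $a,b\in Q_{0}$ and take the switch $\delta_{\{pq,ab\}}-\delta_{\{pa,qb\}}$.

\item For each point $p\in W$ left unmatched by $M^{\prime}$, we pick a point $a\in Q_{0}$ and take $\delta_{\{pa\}}$.

\item This uses $2L\leq 2c$ points of $Q_{0}$. We match the others arbitrarily and take the indicator functions of these edges.
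\end{itemize}

\noindent Then $\langle h,g\rangle=G(M^{\prime})\neq 0$. A switch is orthogonal to the constants, so it has type $(1,1)$. Hence $g$ is a product of $c+L-i$ factors whose types have first row of length $1$, and all the types of $g$ have first row at most $c+\wt(M^{\prime})$. One of them is a type of $h$. Comparing with (\ref{typeh}) gives $\kappa(f)\leq\nu_{1}+\wt(M^{\prime})$.
\end{proof}

\section{Two rows of nearly equal length}

\subsection{The first column}

The next lemma uses only that all the cycles of length $D$ have the same sign. The link between such cycles and conjugation of diagrams goes back to Kostant \cite{Ko}.

\begin{lemma}
\label{lem_column}Every type $\lambda$ of a Hamiltonian function $f$ satisfies $\lambda_{1}^{\prime}\geq\kappa(f)$.
\end{lemma}

\begin{proof}
Let $S\subset P$ contain exactly one point of each letter. Let $f^{S}$ be equal to $f$ on the matchings all of whose edges join $S$ to $P\setminus S$, and to $0$ elsewhere. Through the letters, these matchings are identified with the elements of $\fS_{D}$. The functions supported on them form the $\fS(S)\times\fS(P\setminus S)$-module $\bigoplus_{\mu}S^{\mu}\otimes S^{\mu}$.

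Suppose that $f^{S}$ has a nonzero component in $S^{\mu}\otimes S^{\mu}$. The map $f\mapsto f^{S}$ is equivariant, so the Littlewood--Richardson coefficient $c_{\mu,\mu}^{2\lambda}$ is nonzero for some type $\lambda$ of $f$. Hence $\mu_{1}\geq\lambda_{1}\geq\kappa(f)$. Now $f^{S}$ is supported on $D$-cycles, so multiplying it by the sign character gives $\pm f^{S}$. Therefore $\mu^{\prime}$ occurs as well, and $\mu_{1}^{\prime}\geq\kappa(f)$.

Every type $\lambda$ of $f^{S}$ satisfies $\mu\subset 2\lambda$ for one of these $\mu$, whence $\lambda_{1}^{\prime}\geq\kappa(f)$. Finally $\sum_{S}f^{S}=2f$, since an even cycle has exactly two proper $2$-colourings.
\end{proof}

\subsection{Removing a letter}

Let $f$ be a Hamiltonian function on $D\geq 2$ letters, and let $x=\{p,q\}$ be a letter. Write $r_{x}$ for $r_{\{pq\}}$, and set
\begin{equation*}
\partial_{x}f=r_{x}Xf,\qquad\text{where }X=\sum_{a\in P\setminus x}(p\ a).
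\end{equation*}
Thus $\partial_{x}f(M)$ is the sum of the values of $f$ over all the ways of inserting the letter $x$, with either orientation, into an edge of $M$. For polynomials this is the substitution of $1$ for a variable. The function $\partial_{x}f$ is either zero or Hamiltonian on $D-1$ letters.

\begin{lemma}
\label{lem_partial}Let $(k,l)$ be the lowest pair of $f$, and let $\mu$ be a partition of $D-1$.

\begin{enumerate}
\item If $(\mu_{1},\mu_{2})$ is lexicographically smaller than $(k,l-1)$, then $(\partial_{x}f)_{\mu}=0$.

\item If $(\mu_{1},\mu_{2})=(k,l-1)$, then $(\partial_{x}f)_{\mu}$ is a nonzero multiple of $(r_{x}f_{\mu+\eps_{2}})_{\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_{i}=(r_{x}f_{\mu+\eps_{i}})_{\mu}$, with $u_{i}=0$ if $\mu+\eps_{i}$ is not a partition. Since $f$ is Hamiltonian, $r_{x}f=0$, and so $\sum_{i}u_{i}=0$.

The restriction of $S^{2\mu+2\eps_{i}}$ to $\fS(P\setminus x)$ contains $S^{2\mu}$ once. The Jucys--Murphy element $X$ acts on this copy by the content $\gamma_{i}=2\mu_{i}+1-i$ of the first of the two added boxes. Therefore
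\begin{equation*}
(\partial_{x}f)_{\mu}=\sum_{i}\gamma_{i}u_{i}=\sum_{i\geq 2}(\gamma_{i}-\gamma_{1})u_{i}.
\end{equation*}
In case $1$, all the $u_{i}$ with $i\geq 2$ vanish by minimality of $(k,l)$. In case $2$, those with $i\geq 3$ vanish, and $\gamma_{2}\neq\gamma_{1}$.
\end{proof}

\subsection{Letters in the first two rows}

Let $\eta$ be a partition of $|P|$, let $v\in S^{\eta}$, and let $U$ be a union of letters. We say that $U$ \emph{fits} for $v$ if, under $\fS(P\setminus U)$, the vector $v$ has a nonzero isotypic component of some shape $\xi$ such that $\eta/\xi$ is contained in the first two rows.

\begin{lemma}
\label{lem_fit}Let $f$ be a Hamiltonian function on $D\geq 3$ letters, with lowest pair $(k,l)$ and gap $s$. Let $\nu=(k,l,\nu_{3},\dots)$ be a type of $f$ with $l>\nu_{3}$. Suppose that $(\partial_{x}f)_{\nu-\eps_{2}}=0$ for every letter $x$. Then a union of letters which fits for $f_{\nu}$ has at most $2s+1$ letters.
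\end{lemma}

\begin{proof}
We first establish two vanishing properties of $f_{\nu}$.

$\mathrm{(a)}$ For each letter $x$, the component of $f_{\nu}$ of shape $2\nu-2\eps_{2}$ under $\fS(P\setminus x)$ is zero. Indeed, this shape has multiplicity one in $S^{2\nu}$, and $r_{x}$ is injective on it by Proposition \ref{prop_pieri}. So the claim follows from assertion $2$ of Lemma \ref{lem_partial}.

$\mathrm{(b)}$ Let $U^{\prime}$ be the union of two letters, and put $\mu=\nu-\eps_{1}-\eps_{2}$. Then the component of $f_{\nu}$ of type $S^{2\mu}\otimes S^{(2,2)}$ under $\fS(P\setminus U^{\prime})\times\fS(U^{\prime})$ is zero. To see this, note that each of the three matchings of $U^{\prime}$ contains a loop, so that $\mathrm{res}_{U^{\prime}}f=0$. By minimality of $(k,l)$, the only types of $f$ which can contain $\mu$ are $\nu$ and $\mu+2\eps_{1}$. The second gives a skew diagram with one row, which contributes only to the trivial representation of $\fS(U^{\prime})$. Hence $\mathrm{res}_{U^{\prime}}f_{\nu}$ has no component in $S^{2\mu}\otimes S^{(2,2)}$. This module has multiplicity one in $S^{2\nu}$, and $\mathrm{res}_{U^{\prime}}$ is injective on it by Proposition \ref{prop_pieri}. The claim follows.

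Now let $U$ fit for $f_{\nu}$, with shape $\xi$. Project $f_{\nu}$ to $S^{\xi}\otimes S^{2\nu/\xi}$ and apply a suitable linear form to the first factor. This gives a nonzero vector of $S^{2\nu/\xi}$. The skew diagram lies in two rows, so Schur--Weyl duality identifies this vector with a nonzero $SL_{2}$-invariant linear form
\begin{equation*}
T:V_{2s}\otimes V_{\xi_{1}-\xi_{2}}\otimes(\CC^{2})^{\otimes U}\rightarrow\CC,\qquad\text{where }V_{i}=\mathrm{Sym}^{i}\CC^{2}.
\end{equation*}
The identification respects branching: for $U^{\prime}\subset U$, the part of shape $\zeta$ under $\fS(P\setminus U^{\prime})$ corresponds to the restriction of $T$ to the isotypic component $V_{\zeta_{1}-\zeta_{2}}$ of $V_{2s}\otimes(\CC^{2})^{\otimes U^{\prime}}$.

Each letter of $U$ carries a factor $\CC^{2}\otimes\CC^{2}=\mathrm{Sym}^{2}\CC^{2}\oplus\Lambda^{2}\CC^{2}$. Choose one of the two summands for each letter so that $T$ stays nonzero. By $\mathrm{(b)}$, the summand $\Lambda^{2}\CC^{2}$ is chosen at most once. Let $j$ be the number of the other letters. Evaluate $T$ on $u^{2s}\in V_{2s}$, on squares $u_{1}^{2},\dots,u_{j}^{2}$ at these letters, and on fixed vectors in the remaining factors. We can choose these data so that the $u_{i}\in\CC^{2}$ are nonzero and pairwise non-proportional, and the result is a nonzero binary form of degree $2s$ in $u$. By $\mathrm{(a)}$ this form vanishes at each $u=u_{i}$, since $u_{i}^{2s}\otimes u_{i}^{2}$ lies in $V_{2s+2}$. Hence $j\leq 2s$.
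\end{proof}

Conversely, some letter must fit when the first two rows hold clearly more than half of the boxes.

\begin{lemma}
\label{lem_count}Let $\xi$ be a partition of $n=|P|$ with $\xi_{1}\leq 2\xi_{2}$ and $g=\xi_{2}-\xi_{3}+1\geq 2$. Suppose that no letter fits for some nonzero $v\in S^{\xi}$. Then
\begin{equation*}
\xi_{1}+\xi_{2}\leq\frac{n}{2}+\frac{7n}{2g}.
\end{equation*}
\end{lemma}

\begin{proof}
Choose an invariant Hermitian product on $S^{\xi}$ with $\|v\|=1$. For $p\in P$, let $\Pi_{p}$ be the orthogonal projection onto the sum of the components of shapes $\xi-\eps_{1}$ and $\xi-\eps_{2}$ under $\fS(P\setminus p)$. The operator $\sum_{p}\Pi_{p}$ commutes with $\fS(P)$. Taking traces shows that it is the scalar
\begin{equation*}
\theta=\theta_{1}+\theta_{2},\qquad\text{where }\theta_{i}=n\,\frac{\dim S^{\xi-\eps_{i}}}{\dim S^{\xi}}
\end{equation*}
and $\theta_{i}=0$ if $\xi-\eps_{i}$ is not a partition.

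Let $\{p,q\}$ be a letter, and decompose $S^{\xi}$ into isotypic components under $\fS(P\setminus\{p,q\})$. They are stable under $\Pi_{p}$ and $\Pi_{q}$, and each corresponds to deleting two boxes of $\xi$. If both boxes are in the first two rows, the component of $v$ is zero by hypothesis. If neither is, $\Pi_{p}$ and $\Pi_{q}$ act by zero. In the remaining case the multiplicity space has dimension two. There $\Pi_{p}$ and $\Pi_{q}$ are the projections onto two lines exchanged by the transposition $(p\ q)$. By Young's orthogonal form, the cosine of the angle between these lines is $1/e$, where $e\geq g$ is the difference of the contents of the two boxes. Hence $\|\Pi_{p}v\|^{2}+\|\Pi_{q}v\|^{2}\leq 1+1/g$, and summing over the letters gives
\begin{equation}
\theta\leq\frac{n}{2}\left(1+\frac{1}{g}\right).  \label{upper}
\end{equation}

Put $z_{t}=\xi_{t}-t$. By Frobenius' dimension formula,
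\begin{equation*}
\theta_{i}=(z_{i}+n)\prod_{1\leq t\leq n,\ t\neq i}\frac{z_{i}-z_{t}-1}{z_{i}-z_{t}}.
\end{equation*}
Let $\theta_{i}^{0}$ be the same expression with $\xi_{3},\xi_{4},\dots$ replaced by $0$. It is the number $\theta_{i}$ attached to the partition $(\xi_{1},\xi_{2})$, so $\theta_{i}^{0}\geq 0$ and $\theta_{1}^{0}+\theta_{2}^{0}=\xi_{1}+\xi_{2}$. Comparing the factors, we get for $i=1,2$
\begin{equation*}
\theta_{i}=\theta_{i}^{0}\prod_{t\geq 3}\left(1-\frac{\xi_{t}}{(z_{i}-z_{t})(z_{i}+t-1)}\right)\geq\theta_{i}^{0}\left(1-\frac{n}{g\,\xi_{2}}\right),
\end{equation*}
because $z_{i}-z_{t}\geq g$ and $z_{i}+t-1\geq\xi_{2}$. Since $\xi_{1}+\xi_{2}\leq 3\xi_{2}$, this gives $\theta\geq\xi_{1}+\xi_{2}-3n/g$. The lemma now follows from (\ref{upper}).
\end{proof}

\subsection{Widening the gap}

\begin{theorem}
\label{th_close}Let $f$ be a Hamiltonian function on $D$ letters, with lowest pair $(k,l)$ and gap $s$. Suppose that
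\begin{equation*}
\Delta(f)\geq 8s+7\sqrt{D}.
\end{equation*}
Then there is a letter $x$ such that $\partial_{x}f$ is Hamiltonian with lowest pair $(k,l-1)$. In particular $\Delta(\partial_{x}f)=\Delta(f)+1$, and the gap of $\partial_{x}f$ is $s+1$.
\end{theorem}

\begin{proof}
Write $\Delta=\Delta(f)=4k-D$, so that $\Delta\geq 8s+7$. Let $\nu=(k,l,\nu_{3},\dots)$ be a type of $f$. By Lemma \ref{lem_column} its first column has at least $k$ boxes. Hence $D\geq k+l+(k-2)$ and $D\geq k+l+\nu_{3}+(k-3)$. These inequalities can be rewritten as
\begin{equation}
k\geq\Delta-s-2\geq 7s+5\qquad\text{and}\qquad l-\nu_{3}\geq\Delta-2s-3.  \label{size}
\end{equation}
In particular $D\geq 5$ and $l>\nu_{3}$.

Assume that the conclusion fails. By assertion $1$ of Lemma \ref{lem_partial}, we then have $(\partial_{x}f)_{\nu-\eps_{2}}=0$ for every letter $x$. Let $U$ be a union of letters which fits for $f_{\nu}$, with the largest possible number $j\geq 0$ of letters. Let $\xi$ be a corresponding shape. By Lemma \ref{lem_fit}, $j\leq 2s+1$.

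Some $\fS(P\setminus U)$-equivariant map $S^{2\nu}\rightarrow S^{\xi}$ sends $f_{\nu}$ to a nonzero vector $v$. By maximality of $j$, no letter of $P\setminus U$ fits for $v$. We apply Lemma \ref{lem_count} to $v$, with $n=2D-2j$. By (\ref{size}) we have
\begin{equation*}
\xi_{2}\geq 2l-2j\geq 2k-6s-2\geq k\geq\xi_{1}/2
\end{equation*}
and
\begin{equation*}
g=\xi_{2}-\xi_{3}+1\geq 2(l-\nu_{3})-2j+1\geq 2\Delta-8s-7\geq\Delta.
\end{equation*}
So the lemma applies, and gives $\xi_{1}+\xi_{2}-n/2\leq 7D/\Delta$. On the other hand,
\begin{equation*}
\xi_{1}+\xi_{2}-\frac{n}{2}=2k+2l-D-j\geq\Delta-4s-1\geq\frac{\Delta}{2}.
\end{equation*}
Thus $\Delta^{2}\leq 14D$, which contradicts $\Delta\geq 7\sqrt{D}$.
\end{proof}

\section{The lower bound}

\subsection{The first row of a Hamiltonian function}

\begin{theorem}
\label{th_ham}Every Hamiltonian function $f$ on $D$ letters satisfies $\Delta(f)<62\lceil\sqrt{D}\,\rceil$.
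\end{theorem}

\begin{proof}
Put $L=\lceil\sqrt{D}\,\rceil$. Let $h$ be a Hamiltonian function on $D_{1}\leq D$ letters with $\Delta(h)\geq 42L$. We claim that there is a Hamiltonian function $h^{\ast}$ on at most $D_{1}-L$ letters with $\Delta(h^{\ast})\geq\Delta(h)-20$.

We have $D_{1}>L$, because $\Delta(h)\leq 3D_{1}$. Let $h^{\prime}$ be a restriction of $h$ of length $L$.

Suppose first that the gap of $h^{\prime}$ is at least $L$. Apply Theorem \ref{th_stable} to a type realizing the lowest pair of $h^{\prime}$. It gives $4\kappa(h^{\prime})\geq 4\kappa(h)-L-20$, that is, $\Delta(h^{\prime})\geq\Delta(h)-20$. We take $h^{\ast}=h^{\prime}$.

Suppose now that the gap of $h^{\prime}$ is less than $L$. By (\ref{trivial}), $\Delta(h^{\prime})\geq\Delta(h)-3L\geq 39L$. We apply Theorem \ref{th_close} $3L$ times in succession, starting from $h^{\prime}$. This is legitimate: at each step the gap is less than $4L$, the number of letters is at most $L^{2}$, and $\Delta$ is at least $39L=8\cdot 4L+7L$. The resulting function $h^{\ast}$ satisfies $\Delta(h^{\ast})=\Delta(h^{\prime})+3L\geq\Delta(h)$. The claim is proved.

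If we had $\Delta(f)\geq 62L$, we could apply the claim $L+1$ times starting from $f$. This would remove at least $L(L+1)>D$ letters, which is impossible.
\end{proof}

\subsection{Application to identities}

\begin{theorem}
\label{th_main}Let $F$ be a field of characteristic zero. Every $\ast$-identity of $M_{2m}(F)$ with the symplectic involution has degree at least $4m-130\sqrt{m}$. Consequently
\begin{equation*}
\lim_{m\rightarrow\infty}\frac{d(m)}{m}=4.
\end{equation*}
\end{theorem}

\begin{proof}
The bound is negative for $m<100$, so assume $m\geq 100$. By Rowen's theorem \cite{Ro}, $d(m)\leq 4m-2$. Proposition \ref{prop_dict} provides a Hamiltonian function $f$ on $D\leq d(m)+1<4m$ letters with $\kappa(f)\geq m+1$. By Theorem \ref{th_ham},
\begin{equation*}
4m+4-D\leq\Delta(f)<62(2\sqrt{m}+1).
\end{equation*}
Hence $d(m)\geq D-1>4m-124\sqrt{m}-59\geq 4m-130\sqrt{m}$. The limit follows from this and from Rowen's upper bound.
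\end{proof}

\begin{corollary}
A polynomial in $x_{1},x_{1}^{\ast},x_{2},x_{2}^{\ast},\dots$ of positive degree which takes only scalar values on $M_{2m}(F)$ with the symplectic involution has degree at least $4m-130\sqrt{m}-1$.
\end{corollary}

\begin{proof}
Its commutator with a new variable is a $\ast$-identity.
\end{proof}

\noindent\textbf{Remarks:}

\noindent$\mathrm{(i):}$ Rowen's and Hill's identities involve only symmetric variables. So the least degree of an identity of the symmetric elements alone is also $4m-O(\sqrt{m})$.

\noindent$\mathrm{(ii):}$ The term $\sqrt{m}$ arises in two places. Each use of Theorem \ref{th_stable} loses a constant and needs a gap as large as the path. Lemma \ref{lem_count} has an error term of order $n/g$. Whether Hill's identity has minimal degree, that is, whether $d(m)=4m-3$ for all $m\geq 2$, remains open.

\end{document}
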